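\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mdframed}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\para}[1]{\vspace{8pt}\noindent\textbf{#1}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\eps}{\varepsilon}
\newcommand{\OPT}{\mathsf{OPT}}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{Near-Optimal False-Name-Proof Mechanisms for\\ Combinatorial Auctions with Large Supply}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In an online auction, one bidder can submit bids under many names. When items are complements, this breaks the VCG mechanism, and no mechanism that resists such false-name bids is fully efficient. The natural question is how much welfare must be given up. For general valuations, the known guarantees decay with the number of items, and VCG stays broken however many copies of each item are for sale.

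We show that the loss vanishes in large markets. For $m$ items and arbitrary monotone valuations, we give exactly false-name-proof mechanisms that obtain a $1-\eps$ fraction of the optimal welfare. The first is deterministic, and needs $O(m^2\eps^{-2}\log(Hm/\eps))$ copies of each item when values are integers bounded by $H$. The second is false-name-proof in expectation, needs no bound on the values, runs in polynomial time with demand queries, and needs $O(m\eps^{-2}\log(2m))$ copies. Neither uses a prior or a cost of creating names. We also give a variant for combinatorial exchanges.

Our approach comes from the batch automated market maker of Chan, Wu, and Shi. We place the supply in a pool whose potential function is evaluated only on the batch as a whole, and we prove that the bids of a strategic bidder can be coalesced into one. A small surcharge, paid in kind by each winning name, makes coalescing possible in the presence of complements.
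\end{abstract}

\section{Introduction}

Combinatorial auctions sell bundles of items to bidders who may need several items together. A cloud job needs both processors and memory, and a blockchain transaction needs both computation and storage. If each bidder submits one bid, the Vickrey--Clarke--Groves (VCG) mechanism is truthful and maximizes welfare. On the Internet, however, names are free. A mechanism is \emph{false-name-proof}, or Sybil-proof, if one truthful bid is a dominant strategy even for a bidder who can use any number of names~\cite{YSM04}.

VCG fails this test. Take two items with $B$ copies each, and $B$ honest bidders who each value the pair at $1$. Another bidder who wants the pair can use two names, each bidding $1$ for one of the items. Both names win. Each pays $0$, because the other name's bid is already enough to displace an honest bidder. If $B$ bidders do this, they take the entire supply for free, whatever their true values are.

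This problem has been hard to remove. First, Yokoo, Sakurai, and Matsubara~\cite{YSM04} proved that no false-name-proof combinatorial auction is efficient. Second, Iwasaki et al.~\cite{Iwa10} asked how much welfare must be lost. With one copy of each of $m$ items, they showed under natural axioms that a false-name-proof mechanism guarantees at most a $2/(m+1)$ fraction of the optimum. Third, the usual remedy of making the market large does not obviously help. The attack above works for every $B$, and it needs only two names per bidder.

\subsection{Our Results and Contributions}

We consider the following questions.
\begin{itemize}
\item Does the welfare cost of false-name-proofness vanish when every item has many copies, with no restriction on complementarities?
\item If so, can this be achieved deterministically? Can it be achieved in polynomial time?
\end{itemize}
We answer each of them in the affirmative.

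\para{Near-optimal welfare with exact incentives.}
Suppose that there are $m$ items with $B$ copies each, and that a bidder has use for at most $M$ copies of any item. The usual model, in which bundles are sets, is $M=1$. Valuations are arbitrary monotone functions. One construction gives two guarantees.
\begin{enumerate}
\item \textbf{A deterministic mechanism.} If values are integers bounded by $H$, a supply of
\[
B=O\big(m^2M^2\eps^{-2}\log(HmM/\eps)\big)
\]
suffices for a false-name-proof mechanism with welfare at least $(1-\eps)\OPT$ (Theorems~\ref{thm:det} and~\ref{thm:fnp}).
\item \textbf{A randomized polynomial-time mechanism.} With no bound on the values, a supply of
\[
B=O\big(mM^2\eps^{-2}\log(2m)\big)
\]
suffices for a mechanism that is false-name-proof in expectation and has expected welfare at least $(1-\eps)\OPT$. It uses demand queries, and it never oversells (Theorems~\ref{thm:rand} and~\ref{thm:fnp}).
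\end{enumerate}
Some such condition on the supply is needed, since the guarantee forces $B=\Omega(1/\eps)$ (Fact~\ref{fact:lb}). Appendix~\ref{app:exchange} treats exchanges, in which a trader's names may also buy from and sell to each other.

\para{Conceptual contributions.}
Chan, Wu, and Shi~\cite{CWS24} design an automated market maker (AMM) whose potential function constrains only the result of a whole batch of orders. They prove incentive compatibility by coalescing a user's orders into one, using the fact that the pool's marginal cost increases. We bring both ideas to auctions, where no pool is given and the designer can choose one. We measure the total demand of the batch by an exponential potential, and we run VCG against it.

The pool alone is not enough. With complements, one name can lower the price that another name faces. However, the pool limits this effect to a small fraction of the sum of the item prices. We therefore make every winning name reserve a small fraction of a copy of \emph{every} item. Since this surcharge is paid in kind, its cost is also a fraction of the sum of the prices, whatever that sum is. It can be made large enough to outweigh any gain from splitting, and still small enough to waste little of the supply.

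\subsection{Comparison with Related Work}

\para{False-name-proof auctions.}
Yokoo et al.~\cite{YSM04} show that VCG is false-name-proof when welfare is submodular in the set of bidders, a condition that complements violate. Their leveled division set protocol~\cite{YSM01} uses reserve prices to discourage splitting, and is a precursor of our surcharge. The bound $2/(m+1)$ is attained for single-minded bidders~\cite{Iwa10}. For any supply and $M=1$, selling only copies of the grand bundle guarantees $1/m$. Protocols are also known for many units of one item~\cite{IYT05}, and for a double auction with a threshold price fixed in advance~\cite{YSM05}. Pan et al.~\cite{PMSM24} characterize Sybil-proof mechanisms for one good. We know of no earlier false-name-proof mechanism for several items and general valuations whose guarantee tends to $1$ as the supply grows.

\para{AMM mechanisms.}
The mechanism of~\cite{CWS24} trades two divisible assets, and its incentive compatibility relies on fair sequencing. The closest later work is Otter~\cite{SZCL26}, which runs VCG against the curve of a two-asset pool and is Sybil-proof. Zhang et al.~\cite{Zha26} prove that adaptive clinching is Sybil-proof for a divisible good and for two-asset pools. In these two works, values are linear up to a budget, so complements between items do not arise.

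\para{Truthfulness in large markets does not give false-name-proofness.}
Lavi and Swamy~\cite{LS11} obtain a $1-\eps$ guarantee in polynomial time with logarithmic supply, by running VCG on the fractional relaxation. Their mechanism is truthful in expectation, but fractional VCG admits the attack above. Our randomized mechanism adds false-name-proofness at the price of a larger supply. The markup mechanism of Milgrom and Watt~\cite{MW25} is nearly efficient in nonconvex markets, and is incentive compatible asymptotically. Nag~\cite{Nag25} bounds the gain from Sybils in an exchange without money, and the bound vanishes when each participant holds a vanishing share of the names. Our incentive guarantee is exact and allows any number of names.

\para{Weaker solution concepts.}
Another line of work keeps VCG and studies false-name bidding at Nash equilibrium~\cite{AV14}, or when bidders have priors~\cite{GLT20}. We require dominant strategies.

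\para{Tools that we borrow.}
Exponential prices are standard in auctions with large supply~\cite{BGN03}, and a sum of exponentials underlies Hanson's market maker~\cite{Han03}. Fact~\ref{fact:sf} is the Shapley--Folkman argument~\cite{Sta69}. Optimizing over lotteries with VCG payments, and solving the resulting linear program with demand queries, follows~\cite{LS11}. What we add is the surcharge in kind and the coalescing inequality of Lemma~\ref{lem:coalesce}.

\subsection{Scope and Open Questions}

We show that a polynomial supply suffices, but we do not determine the smallest supply that does. In particular, we prove no lower bound in terms of $m$, and it is open whether polylogarithmic supply is enough. Our deterministic mechanism solves an integer program exactly, as VCG does, and it needs an upper bound on the values.

We assume that bids are binding, so a bidder cannot abandon a name after it wins, as in the model of~\cite{GC10}. We do not treat collusion between different bidders, or an auctioneer who suppresses bids.

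\section{Definitions}

Inequalities and minima of vectors are coordinatewise. We write $\one$ for the all-ones vector and $\|\cdot\|$ for the maximum norm.

\subsection{Combinatorial Auction Mechanisms}

A \emph{bundle} is a vector $x\in X=\{0,\dots,M\}^m$. A \emph{valuation} is a nondecreasing function $v:X\to\mathbb R_{\ge0}$ with $v(0)=0$. Copies beyond the $M$-th are worthless, so a bidder who holds $x\in\mathbb Z^m_{\ge0}$ has value $v(\min\{x,M\one\})$. Utility is expected value minus expected payment.

A mechanism receives a finite list of bids, each of which is a valuation. It gives each bid $i$ a bundle $x_i$ and charges it a payment $p_i\ge0$. It is \emph{feasible} if $\sum_i x_i\le B\one$ with probability $1$. It is \emph{individually rational} if a truthful bid always has nonnegative utility. The \emph{welfare} of an allocation is $\sum_i v_i(x_i)$, and $\OPT$ is the largest welfare of a feasible allocation.

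\subsection{False-Name-Proofness}

\para{Strategy space.}
A strategic bidder sees all the other bids. It may then submit any finite number of arbitrary bids, at any positions in the list. It receives the sum of their bundles and pays the sum of their payments.

\begin{definition}[False-name-proofness]
A mechanism is \emph{false-name-proof} if, for every valuation $v$ and every list of other bids, no strategy gives a bidder with valuation $v$ more utility than submitting the single bid $v$.
\end{definition}

For a randomized mechanism this is a guarantee in expectation. The next fact is a quantitative form of the impossibility argument in~\cite{YSM04}.

\begin{fact}[Large supply is necessary]\label{fact:lb}
Let $m\ge2$. If a feasible, individually rational, false-name-proof mechanism always has expected welfare at least $(1-\eps)\OPT$, then $\eps>1/(50(B+1))$.
\end{fact}
\begin{proof}
Suppose not. Start with $B$ bidders who value one copy each of items $1$ and $2$, taken together, at $1$. All the profiles below have $\OPT\le B+1$, so the expected loss on each is at most $\delta=1/50$.

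Add a bidder who values item $1$ at $1$ and a bidder who values item $2$ at $1$. The welfare is $B+1$ if both are served optimally, and at most $B$ unless both are served. So both are served with probability at least $1-\delta$. If one of them bids $1/4$ instead, failing to serve it loses at least $1/4$. It is then served with probability at least $1-4\delta$, and it pays at most $1/4$. By truthfulness, each of the two pays at most $1/4+4\delta$ when both bid $1$.

Now replace the two by one bidder who values the pair at $3/4$. Serving this bidder loses at least $1/4$, so its truthful utility is at most $4\delta\cdot 3/4=3\delta$. By submitting the two bids above, it obtains at least $\frac34(1-\delta)-\frac12-8\delta>3\delta$, a contradiction.
\end{proof}

\subsection{The Pool}

\para{Loads and plans.}
Fix a \emph{surcharge} $\eta\in(0,1]$. The \emph{load} of a bundle is
\[
\ell(x)=x+\eta\one\quad\text{if }x\ne0,\qquad \ell(0)=0 .
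\]
Thus $0\le\ell(x)\le2M\one$. The extra $\eta\one$ is counted against the supply but is not delivered.

A \emph{plan} $\sigma$ for a list $\bb$ assigns a lottery $\sigma_i$ over $X$ to each bid $b_i$. It is \emph{pure} if every lottery is a point mass. We write $b_i(\sigma_i)$ and $\ell(\sigma_i)$ for the expected value and load of a lottery. We write $\bb(\sigma)$ and $\ell(\sigma)$ for their sums over $i$.

\para{Potential function.}
The potential of a total load $z\in\mathbb R^m$ is $\Phi(z)=\sum_{g=1}^m\varphi(z_g)$.

\begin{definition}[Regular potential]
A function $\varphi:\mathbb R\to\mathbb R_{>0}$ is \emph{$\kappa$-regular} if it is convex, its right derivative $\varphi'$ is positive, and
\[
\varphi'(s+d)\le e^{\kappa(d+1)}\varphi'(s)\qquad\text{for all }s\in\mathbb R,\ d\ge0 .
\]
\end{definition}

The function $e^{\kappa s}$ is $\kappa$-regular. So is the piecewise linear function that equals $(1+\kappa)^k$ at every integer $k$, because its right derivative is $\kappa(1+\kappa)^{\lfloor s\rfloor}$.

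\para{Residual value.}
A \emph{penalty} is a convex nondecreasing function $\Gamma:\mathbb R\to[0,\infty]$. For an outside load $y\ge0$, define
\[
G_\bb(y)=\max_{\sigma}\Big\{\bb(\sigma)-\Gamma\big(\Phi(\ell(\sigma)+y)\big)\Big\}.
\]
Let $F_\bb(y)$ be the same maximum over pure plans. For the two penalties that we use, these maxima are attained, by compactness. Both functions are nonincreasing in $y$, and $F_\bb\le G_\bb$.

\begin{fact}[Few lotteries]\label{fact:sf}
For every plan, there is a plan with the same load and at least the same value in which at most $m$ lotteries are not point masses.
\end{fact}
\begin{proof}
Suppose that there are $n$ bids. The plans with the given load form a polytope defined by nonnegativity and $n+m$ equations. The value is linear, so it is maximized at a vertex, which has at most $n+m$ positive coordinates. Every bid accounts for at least one of them.
\end{proof}

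\section{Our Auction Mechanism}

\subsection{Construction}

Figure~\ref{fig:mech} describes the mechanism. It is VCG with the pool's penalty subtracted from the welfare, so the potential is evaluated once, on the load of the entire batch. Throughout, $0<\eps<1$ and
\[
\eta=\eps/(2m).
\]
No parameter depends on the number of bids, which a bidder could manipulate.

\begin{figure}[t]
\begin{mdframed}
\begin{center}\textbf{Our auction mechanism}\end{center}
\noindent\textbf{Input:} A list of bids $\bb$.

\smallskip
\noindent\textbf{Parameters:} A function $\varphi$, a penalty $\Gamma$, and a choice of $R=F$ or $R=G$.

\smallskip
\noindent\textbf{Mechanism:}
\begin{enumerate}
\item Choose a plan $\sigma$ that attains $R_\bb(0)$. If $R=F$, the plan is pure. If $R=G$, choose one in which at most $m$ lotteries are not point masses. Break ties arbitrarily.
\item Let $\alpha_i$ be the probability that $\sigma_i$ gives a nonzero bundle. Draw a single $\xi$ uniformly from $[0,1)$. If $\xi<\alpha_i$, give bid $i$ a bundle drawn from $\sigma_i$ conditioned on being nonzero. Otherwise give it nothing.
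\item Charge bid $i$ the amount $p_i=R_{\bb_{-i}}(0)-R_\bb(0)+b_i(\sigma_i)$.
\end{enumerate}
\end{mdframed}
\caption{Our auction mechanism. When $R=F$, Step 2 involves no randomness.}
\label{fig:mech}
\end{figure}

\para{The deterministic mechanism.}
Fix $H\ge1$, and suppose that all valuations and bids take values in $[0,H]$. We set
\[
R=F,\qquad \kappa=\frac{\eps}{100m^2M^2},\qquad \varphi(s)=e^{\kappa s},\qquad \Gamma(c)=\frac{2H}{\kappa}e^{-\kappa B}\,c .
\]

\subsection{Proof of Feasibility and Near-Optimal Welfare}

We first show that restricting to pure plans costs no more than a tiny extra load.

\begin{lemma}[Rounding]\label{lem:round}
For the deterministic mechanism, let $\gamma=\kappa mM^2/2=\eta/100$. Then $F_\bb(y)\ge G_\bb(y+\gamma\one)$ for all $\bb$ and all $y\ge0$.
\end{lemma}
\begin{proof}
Let $\sigma$ attain $G_\bb(y+\gamma\one)$. By Fact~\ref{fact:sf}, we may assume that at most $m$ of its lotteries are not point masses. Draw the lotteries independently, and let $Z$ be the resulting total load.

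Hoeffding's lemma~\cite{Hoe63} states that $\E e^{\kappa(A-\E A)}\le e^{\kappa^2L^2/8}$ for a random variable $A\in[0,L]$. Applying it with $L=2M$ to each of the at most $m$ random terms gives
\[
\E e^{\kappa Z_g}\le e^{\kappa\ell(\sigma)_g+m\kappa^2M^2/2}=e^{\kappa(\ell(\sigma)_g+\gamma)} .
\]
Hence $\E\,\Phi(Z+y)\le\Phi(\ell(\sigma)+y+\gamma\one)$. The expected value of the drawn plan is $\bb(\sigma)$, and $\Gamma$ is linear. So some pure plan has objective at least $G_\bb(y+\gamma\one)$.
\end{proof}

\begin{fact}[Scaling the optimum]\label{fact:scale}
For every $\beta\in[0,1]$, some plan has value $\beta\,\OPT$ and load at most $\beta(1+\eps/2)B\one$.
\end{fact}
\begin{proof}
An optimal allocation has at most $mB$ nonzero bundles, so its load is at most $(B+\eta mB)\one=(1+\eps/2)B\one$. Give each bidder its bundle with probability $\beta$.
\end{proof}

\begin{theorem}[The deterministic mechanism]\label{thm:det}
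Suppose that
\[
B\ge\frac{400m^2M^2}{\eps^2}\,\ln\frac{1600Hm^3M^2}{\eps^2}.
\]
Then the deterministic mechanism is feasible, and its welfare on truthful bids is at least $(1-3\eps/4)\OPT-\eps/4$. This is at least $(1-\eps)\OPT$ whenever $\OPT\ge1$.
\end{theorem}
\begin{proof}
Suppose that the chosen plan allocates more than $B$ copies of item $g$. Its load $z$ then has $z_g>B$. Take a bid that receives a copy of $g$, and give it nothing instead. The value falls by at most $H$. The load on $g$ falls by at least $1$, and no load rises. So the penalty falls by at least
\[
\frac{2H}{\kappa}e^{\kappa(z_g-B)}(1-e^{-\kappa})>H ,
\]
where we used $1-e^{-\kappa}\ge\kappa/2$. This contradicts the optimality of the plan.

For the welfare, apply Fact~\ref{fact:scale} with $\beta=1-3\eps/4$. The resulting plan has load at most $(1-\eps/4)B\one$. The penalty is nonnegative, so the mechanism's welfare is at least
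\[
F_\bb(0)\ \ge\ G_\bb(\gamma\one)\ \ge\ (1-3\eps/4)\OPT-\frac{2Hm}{\kappa}\,e^{\kappa\gamma}e^{-\kappa\eps B/4}.
\]
The assumption on $B$ says that $e^{-\kappa\eps B/4}\le\kappa\eps/(16Hm)$. Since $e^{\kappa\gamma}\le2$, the last term is at most $\eps/4$.
\end{proof}

\subsection{A Refinement of the Mechanism for Unbounded Values}

\para{Why the deterministic mechanism needs $H$.}
Its penalty is measured in money, so a large enough bid could buy its way past the supply. We now replace the penalty by an invariant of the kind that an AMM uses: the potential at the end of the batch must not exceed a constant. This condition does not refer to money.

\para{The randomized mechanism.}
Let $\varphi$ be the piecewise linear function with $\varphi(k)=(1+\kappa)^k$ at the integers. We set
\[
R=G,\qquad \kappa=\frac{\eps}{100mM^2},\qquad
\Gamma(c)=\begin{cases}0&\text{if }c\le\varphi(B-mM),\\ \infty&\text{otherwise.}\end{cases}
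\]
A \emph{demand query} to a bid $b_i$ presents item prices $q\ge0$, and returns a bundle that maximizes $b_i(x)-q\cdot x$ together with its value.

\begin{theorem}[The randomized mechanism]\label{thm:rand}
Suppose that $B\ge400mM^2\eps^{-2}\ln(2m)$. Then the randomized mechanism is feasible, and its expected welfare on truthful bids is at least $(1-\eps)\OPT$. Given demand queries, its plan and payments can be computed exactly in time polynomial in $m$, $B$, the number of bids, and the bit lengths of $\eps$ and the values.
\end{theorem}
\begin{proof}
Apply Fact~\ref{fact:scale} with $\beta=1-\eps$. The resulting plan has load at most $(1-\eps/2)B\one$, and hence potential at most $m(1+\kappa)^{(1-\eps/2)B+1}$. By the assumption on $B$,
\[
\frac{\eps B}{2}\ \ge\ \frac{2\ln2}{\kappa}+\frac{2\ln m}{\kappa}\ \ge\ mM+1+\frac{\ln m}{\ln(1+\kappa)} .
\]
So this potential is at most $(1+\kappa)^{B-mM}$, and the plan satisfies the invariant. Therefore $G_\bb(0)$ is finite for every list, and the expected welfare is $G_\bb(0)\ge(1-\eps)\OPT$.

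The invariant implies $\ell(\sigma)\le(B-mM)\one$. The bids with point masses thus receive at most $B-mM$ copies of each item. At most $m$ other bids remain, and they receive at most $mM$ copies. This proves feasibility.

Finally, $G_\bb(0)$ is the value of a linear program. Its variables are the probabilities $\sigma_i(x)\ge0$ and numbers $z_g,r_g$. It maximizes $\bb(\sigma)$ subject to
\begin{gather*}
\sum_x\sigma_i(x)=1,\qquad \ell(\sigma)\le z,\qquad \sum_g r_g\le(1+\kappa)^{B-mM},\\
r_g\ge(1+\kappa)^k\big(1+\kappa(z_g-k)\big)\quad\text{for }k=0,\dots,B .
\end{gather*}
There are polynomially many constraints. The dual constraint for $\sigma_i(x)$ has the form $\mu_i\ge b_i(x)-q\cdot\ell(x)$ with $q\ge0$. All nonzero bundles have the same surcharge, so the right-hand side is maximized either by $0$ or by the answer to a demand query at $q$. This gives a separation oracle for the dual. Given such an oracle, the ellipsoid method finds an exact optimal primal solution of polynomial support in polynomial time~\cite{GLS88}. We then apply Fact~\ref{fact:sf} within this support. Each payment requires one more linear program of the same form.
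\end{proof}

\begin{theorem}[False-name-proofness]\label{thm:fnp}
Under the assumptions of Theorems~\ref{thm:det} and~\ref{thm:rand}, respectively, both mechanisms are false-name-proof and individually rational, and their payments are nonnegative. This holds for every way of breaking ties.
\end{theorem}

We prove Theorem~\ref{thm:fnp} in Section~\ref{sec:proof}.

\begin{remark}
As in~\cite{LS11}, the randomized mechanism can charge $p_i\,b_i(x_i)/b_i(\sigma_i)$ when bid $i$ receives $x_i$, and $0$ if $b_i(\sigma_i)=0$. Expected payments are unchanged, and no bid ever pays more than its reported value for what it receives.
\end{remark}

\section{Proof of False-Name-Proofness}\label{sec:proof}

Fix a bidder with valuation $v$ and the list of all other bids. In this section, $F$, $G$, and $R$ refer to that list.

Consider any strategy of the bidder, with bids $b_1,\dots,b_t$. Let $\sigma_1,\dots,\sigma_t$ be their lotteries in the chosen plan, and let $x_1,\dots,x_t$ be the bundles that they receive. Put
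\[
y_j=\ell(\sigma_j),\qquad y=\sum_{j=1}^t y_j,\qquad x'=\min\Big\{\sum_{j=1}^t x_j,\ M\one\Big\},\qquad y'=\E\,\ell(x').
\]
The bidder's expected value is $\E\,v(x')$. Since the plan is optimal, $R(y)$ is finite.

\subsection{Useful Facts}

\begin{fact}[Payments]\label{fact:pay}
Bid $j$ pays at least $R(y-y_j)-R(y)\ge0$. The utility of the truthful strategy is nonnegative, and it is at least $\E\,v(x')+R(y')-R(0)$.
\end{fact}
\begin{proof}
The objective of the chosen plan equals $\sum_k b_k(\sigma_k)+R(y)$. If bid $j$ is removed, we can keep the lotteries of the bidder's remaining names and optimize over everyone else. This gives an objective of $\sum_{k\ne j}b_k(\sigma_k)+R(y-y_j)$. The first claim follows from Step 3 of the mechanism and the monotonicity of $R$.

By Step 3, the utility of the single bid $v$ is
\[
\max_\tau\{v(\tau)+R(\ell(\tau))\}-R(0).
\]
Here $\tau$ ranges over bundles if $R=F$, and over lotteries if $R=G$. Take $\tau=0$, or take $\tau$ to be the distribution of $x'$.
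\end{proof}

\begin{fact}[Coalescing saves load]\label{fact:save}
Let $N$ be the number of nonzero bundles among $x_1,\dots,x_t$, and let $\rho=\E\max\{N-1,0\}$. Then
\[
\eta\rho\one\ \le\ y-y'\ \le\ 2M\rho\one .
\]
\end{fact}
\begin{proof}
If $N=0$, then $\sum_j\ell(x_j)-\ell(x')=0$. Otherwise this difference equals $(\sum_jx_j-x')+(N-1)\eta\one$, and $0\le\sum_jx_j-x'\le(N-1)M\one$. Now take expectations and use $\eta\le M$.
\end{proof}

\subsection{Proof}

Fact~\ref{fact:pay} gives individual rationality and nonnegative payments. It also shows that the strategy is unprofitable provided that
\begin{equation}\label{eq:goal}
\sum_{j=1}^t R(y-y_j)+R(y')\ \ge\ t\,R(y)+R(0).
\end{equation}
In words, the separate names must pay at least as much as one name would pay for the coalesced bundle. This is clear if $y=0$, so assume that $y\ne0$.

A \emph{split} of $y$ is a pair of vectors $u,w\ge0$ with $u+w=y$. The load $y$ costs the other bidders and the pool $G(0)-G(y)$. The first lemma says that removing a part $u$ of this load recovers nearly a proportional share of the cost. The shares are measured by one price vector, which is the same for all splits.

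\begin{lemma}\label{lem:part}
Suppose that $\varphi$ is $\kappa$-regular with $\kappa\le1/4$. There is a probability vector $\pi$ with positive entries such that, for every split $(u,w)$ of $y$ and every $\Delta\ge\|u\|\,\|w\|$,
\[
G(w)-G(y)\ \ge\ \frac{\pi\cdot u-3\kappa\min\{\|u\|,\|w\|\}}{\pi\cdot y+3\kappa\Delta}\,\big(G(0)-G(y)\big).
\]
\end{lemma}
\begin{proof}
Let $\sigma^0$ attain $G(0)$, and let $\sigma^y$ attain $G(y)$. Put $z^0=\ell(\sigma^0)$ and $z=\ell(\sigma^y)+y$. Define $\pi$ to be the pool's normalized marginal price at $z$:
\[
\pi_g=\frac{\varphi'(z_g)}{\sum_h\varphi'(z_h)} .
\]
If $w=0$, the fraction in the lemma is at most $1$, and the claim holds because $G(0)\ge G(y)$. So let $w\ne0$, and write
\[
P=\pi\cdot u,\qquad Q=\pi\cdot w,\qquad U=\|u\|,\qquad W=\|w\|.
\]
Then $0\le P\le U$ and $0<Q\le W$. Define
\[
s=\frac{P}{e^{2\kappa}Q(1+\kappa U)+\kappa WP},\qquad \theta=\frac{s}{1+s}.
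\]
Note that $\kappa sW<1$.

\para{Step 1: Exchanging $u$ for $sw$ does not raise the potential.}
Fix an item $g$. By convexity,
\[
\varphi(z_g+sw_g-u_g)-\varphi(z_g)\le\big[\varphi(z_g+sw_g)-\varphi(z_g)\big]-\big[\varphi(z_g)-\varphi(z_g-u_g)\big].
\]
We bound the two brackets using regularity, together with $e^a\le1/(1-a)$ for $0\le a<1$ and $1-e^{-a}\ge a/(1+a)$ for $a\ge0$:
\begin{align*}
\varphi(z_g+sw_g)-\varphi(z_g)&\le\varphi'(z_g)\,sw_g\,e^{\kappa(sw_g+1)}\le\varphi'(z_g)\,\frac{e^{\kappa}sw_g}{1-\kappa sW},\\
\varphi(z_g)-\varphi(z_g-u_g)&\ge\varphi'(z_g)\int_0^{u_g}e^{-\kappa(d+1)}\,\mathrm{d}d\ge\varphi'(z_g)\,\frac{e^{-\kappa}u_g}{1+\kappa U}.
\end{align*}
Summing over $g$ gives
\[
\Phi(z+sw-u)-\Phi(z)\le\Big(\sum_h\varphi'(z_h)\Big)\Big(\frac{e^{\kappa}sQ}{1-\kappa sW}-\frac{e^{-\kappa}P}{1+\kappa U}\Big)=0,
\]
where the last equality is the definition of $s$.

\para{Step 2: Mixing the two plans.}
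Let $\sigma=\theta\sigma^0+(1-\theta)\sigma^y$. Since $\theta=(1-\theta)s$,
\[
\ell(\sigma)+w=\theta z^0+(1-\theta)(z-y)+w=\theta z^0+(1-\theta)(z+sw-u).
\]
By Step 1 and the convexity of $\Phi$, the potential of this load is at most $\theta\Phi(z^0)+(1-\theta)\Phi(z)$. The penalty is convex and nondecreasing, and the value is linear in the plan. Therefore
\[
G(w)\ge\theta G(0)+(1-\theta)G(y).
\]

\para{Step 3: Bounding $\theta$.}
For $\kappa\le1/4$, we have $e^{2\kappa}\le1+3\kappa\le2$. Also $UQ\le\Delta$ and $WP\le\Delta$. Put $D=\pi\cdot y+3\kappa\Delta$, so that $D\ge P+Q$. Then
\[
\theta=\frac{P}{P+e^{2\kappa}Q(1+\kappa U)+\kappa WP}\ \ge\ \frac{P}{D+3\kappa Q}\ =\ \frac1D\Big(P-\frac{3\kappa PQ}{D+3\kappa Q}\Big).
\]
Finally, $PQ/(D+3\kappa Q)\le PQ/(P+Q)\le\min\{U,W\}$. Combining this with Step 2 and $G(0)\ge G(y)$ proves the lemma.
\end{proof}

Next, we add up these shares. If the removed parts cover $y$ with a little to spare, then the shares sum to at least $1$.

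\begin{lemma}[Coalescing inequality]\label{lem:coalesce}
Suppose that $\varphi$ is $\kappa$-regular with $\kappa\le1/4$. Let $(u_k,w_k)$, for $k=0,\dots,t$, be splits of $y$, and put
\[
\Lambda=\max_k\|u_k\|\,\|w_k\|+\sum_{k=0}^t\min\{\|u_k\|,\|w_k\|\}.
\]
If $\sum_{k=0}^t u_k\ge y+3\kappa\Lambda\one$, then $\sum_{k=0}^t G(w_k)\ge t\,G(y)+G(0)$.
\end{lemma}
\begin{proof}
Apply Lemma~\ref{lem:part} to every split, with $\Delta=\max_k\|u_k\|\|w_k\|$. The fractions have the common denominator $\pi\cdot y+3\kappa\Delta$. Since $\pi\cdot\one=1$, their numerators sum to at least
\[
\pi\cdot y+3\kappa\Lambda-3\kappa\sum_k\min\{\|u_k\|,\|w_k\|\}=\pi\cdot y+3\kappa\Delta .
\]
Hence $\sum_k\big(G(w_k)-G(y)\big)\ge G(0)-G(y)$, as claimed.
\end{proof}

It remains to check that the surcharge provides enough to spare.

\begin{proof}[Proof of Theorem~\ref{thm:fnp}]
We prove~\eqref{eq:goal} for each mechanism.

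\para{Case 1: The deterministic mechanism.}
A name with $y_j=0$ contributes $R(y)$ to both sides of~\eqref{eq:goal}, so we may assume that all $t$ bundles are nonzero. If $t=1$, then $y'=y$ and~\eqref{eq:goal} is an equality. So let $t\ge2$. Here $\rho=t-1$.

With $\gamma=\eta/100$ as in Lemma~\ref{lem:round}, define
\begin{align*}
u_j&=y_j-\gamma\one, & w_j&=y-y_j+\gamma\one\qquad(1\le j\le t),\\
u_0&=y-y'-\gamma\one, & w_0&=y'+\gamma\one .
\end{align*}
These are splits of $y$, because $y_j\ge\eta\one$ and, by Fact~\ref{fact:save}, $y-y'\ge\eta\one$. Their norms satisfy
\[
\|u_j\|\le2M,\qquad \|w_j\|\le3M\rho,\qquad \|u_0\|\le2M\rho,\qquad \|w_0\|\le3M .
\]
Since $2t+3\le7\rho$, we get $\Lambda\le6M^2\rho+(2t+3)M\le13M^2\rho$. Our choice of $\kappa$ gives $\kappa M^2\le\eta/50$, and so $3\kappa\Lambda\le0.78\,\eta\rho$. On the other hand, Fact~\ref{fact:save} and $t+1\le3\rho$ give
\[
\sum_{k=0}^t u_k=y+(y-y')-(t+1)\gamma\one\ \ge\ y+0.97\,\eta\rho\one .
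\]
So Lemma~\ref{lem:coalesce} applies. Using Lemma~\ref{lem:round} first and $G\ge F$ last,
\[
\sum_{j=1}^tF(y-y_j)+F(y')\ \ge\ \sum_{k=0}^tG(w_k)\ \ge\ t\,G(y)+G(0)\ \ge\ t\,F(y)+F(0).
\]

\para{Case 2: The randomized mechanism.}
Number the names so that $\alpha_1$ is the largest of $\alpha_1,\dots,\alpha_t$. All names share the same $\xi$, so $N\ge1$ exactly when $\xi<\alpha_1$. Hence $\rho=\sum_{j\ge2}\alpha_j$. Define
\[
(u_j,w_j)=(y_j,\ y-y_j)\quad(1\le j\le t),\qquad (u_0,w_0)=(y-y',\ y').
\]
These are splits of $y$ by Fact~\ref{fact:save}. Since $\|y_j\|\le2M\alpha_j$, we have the following bounds.
\begin{itemize}
\item For $k=0$, we have $\|u_0\|\le2M\rho$ and $\|w_0\|\le2M$.
\item For $k=1$, we have $\|u_1\|\le2M$ and $\|w_1\|\le2M\rho$.
\item For $k\ge2$, we have $\|u_k\|\le2M\alpha_k$ and $\|w_k\|\le2M(\alpha_1+\rho-\alpha_k)$. Moreover,
\[
\alpha_k(\alpha_1+\rho-\alpha_k)\le\alpha_k+(\rho-\alpha_k)=\rho .
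\]
\end{itemize}
Thus every product $\|u_k\|\|w_k\|$ is at most $4M^2\rho$, and the minima sum to at most $6M\rho$. So $\Lambda\le10M^2\rho$. Here $\kappa M^2=\eta/50$, which gives $3\kappa\Lambda\le0.6\,\eta\rho$. By Fact~\ref{fact:save},
\[
\sum_{k=0}^t u_k=y+(y-y')\ge y+\eta\rho\one .
\]
So Lemma~\ref{lem:coalesce} applies, and its conclusion is exactly~\eqref{eq:goal}.
\end{proof}

\section{Conclusion}

The welfare cost of false-name-proofness in combinatorial auctions tends to zero as the supply grows, even with arbitrary complements. A potential function on the whole batch limits how far one name can move the prices, and a surcharge on each winning name removes what is left to gain.

Several questions remain. What is the smallest sufficient supply, as a function of $m$ and $\eps$? Can a deterministic mechanism do without a bound on the values, or run in polynomial time? Do similar guarantees hold when winning names can be withdrawn?

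\appendix

\section{Combinatorial Exchange Variant}\label{app:exchange}

We now let traders sell as well as buy. As in~\cite{CWS24}, opposite orders cancel within the batch, and only the net demand reaches the pool. The operator stocks the pool with $\lambda$ copies of each item and supplies no money.

\subsection{Definition}

In this appendix, a \emph{trade} is a vector in $X=\{x\in\mathbb Z^m:\|x\|_1\le M\}$, and its negative entries are sales. A valuation is a nondecreasing function $v:X\to\mathbb R\cup\{-\infty\}$ with $v(0)=0$. The value $-\infty$ marks trades that the trader cannot deliver. We normalize values so that a purchased copy is worth at most $1$. That is, $v(x)\le v(x-e_g)+1$ whenever $x_g>0$, where $e_g$ is the $g$-th unit vector.

The trades of all of a trader's names are added up, so its names can trade with each other. The value of a total $y\in\mathbb Z^m$ is $\max\{v(x):x\in X,\ x\le y\}$, or $-\infty$ if there is no such $x$. Payments may now be negative. A mechanism is \emph{feasible} if $\sum_ix_i\le\lambda\one$, and it has \emph{no deficit} if $\sum_ip_i\ge0$.

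Let $\OPT_0$ be the largest total value of trades with $\sum_ix_i\le0$, which is the optimum without the pool. Let $n$ be the number of nonzero trades in such an optimum.

\subsection{An Exchange Mechanism}

Fix an integer $\lambda\ge1$, and set
\[
T(z)=\frac1{2\lambda}\sum_g\max\{z_g,0\}^2,\qquad \gamma=\frac{mM^2}{2\lambda},\qquad f=5\gamma .
\]
The mechanism chooses trades that maximize
\[
\sum_ib_i(x_i)-f\cdot|\{i:x_i\ne0\}|-T\Big(\sum_ix_i\Big).
\]
It charges VCG payments for this objective, as in Step 3 of Figure~\ref{fig:mech}.

\begin{theorem}\label{thm:exchange}
This deterministic mechanism is feasible, individually rational, and false-name-proof, and it has no deficit. On truthful bids, the traders' total value is at least $\OPT_0-fn$.
\end{theorem}

Even if we count the entire stock as lost, at a cost of $1$ per copy, the total loss is at most $5mM^2n/(2\lambda)+m\lambda$. For $\lambda=\Theta(M\sqrt n)$, this is $O(mM\sqrt n)$. The value of $\lambda$ must be fixed before bidding, but a poor choice affects only the welfare.

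\subsection{Proof of Theorem~\ref{thm:exchange}}

\para{Feasibility and welfare.}
Suppose that the chosen trades sum to $z$ with $z_g\ge\lambda+1$. Some bid buys item $g$, so remove one copy from it. This loses at most $1$ in value and adds no fee. It lowers $T$ by $(2z_g-1)/(2\lambda)>1$, which contradicts optimality. Next, the trades that attain $\OPT_0$ have objective $\OPT_0-fn$. The total value of the chosen trades is at least their objective, and so at least this amount.

\para{Residual value.}
Fix a trader and the other bids. Let $F(y)$ be the optimal objective of the other bids when a trade $y$ is added to the argument of $T$. Let $G(y)$ be the same optimum over lotteries on trades of finite value, with $T$ evaluated at the expected total. Both functions are nonincreasing. The function $T$ is convex and satisfies
\begin{equation}\label{eq:smooth}
T(z+d)\le T(z)+\nabla T(z)\cdot d+\|d\|_2^2/(2\lambda).
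\end{equation}
As in Fact~\ref{fact:sf}, some optimal plan for $G(y)$ has at most $m$ lotteries that are not point masses. Draw them independently. The total then deviates from its mean by a vector $d$ with $\E d=0$ and $\E\|d\|_2^2\le mM^2$. By~\eqref{eq:smooth},
\begin{equation}\label{eq:gap}
G(y)-\gamma\le F(y)\le G(y)\qquad\text{for all }y .
\end{equation}

Suppose that $t$ of the trader's names receive nonzero trades $x_1,\dots,x_t$, with sum $y$. Take an optimal plan for $G(y)$. Let $z$ be its expected total plus $y$, and let $\pi=\nabla T(z)$. Reusing this plan and applying~\eqref{eq:smooth} gives
\[
G(y-x_j)\ge G(y)+\pi\cdot x_j-\gamma .
\]
By first-order optimality, this plan also maximizes the value net of fees minus $\pi\cdot(\text{expected total})$. Since $T$ lies above its tangent at $z$, it follows that
\[
G(0)\le G(y)+\pi\cdot y .
\]

\para{False-name-proofness.}
As in Fact~\ref{fact:pay}, a name with no trade pays at least $0$, and name $j$ pays at least $f+F(y-x_j)-F(y)$. By~\eqref{eq:gap} and the bound on $G(y-x_j)$, the trader's total payment is at least
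\begin{equation}\label{eq:total}
\sum_{j=1}^t(f+\pi\cdot x_j-2\gamma)=\pi\cdot y+3\gamma t .
\end{equation}
The truthful utility is the maximum over $x\in X$ of $v(x)+F(x)-F(0)$, less $f$ if $x\ne0$. This is nonnegative, which gives individual rationality and settles the case $t=0$.

For $t\ge1$, we may assume that the trader has a finite value for $y$, attained by some $x'\in X$ with $x'\le y$. Then $F(x')\ge F(y)$, so the truthful utility is at least $v(x')-\big(f+F(0)-F(y)\big)$. It therefore suffices to show that the trader pays at least $f+F(0)-F(y)$. For $t=1$, this is the bound on a single name's payment. For $t\ge2$, it follows from~\eqref{eq:total}, because
\[
f+F(0)-F(y)\le f+G(0)-G(y)+\gamma\le\pi\cdot y+6\gamma .
\]

\para{No deficit.}
Apply~\eqref{eq:total} as if one trader had submitted all the bids. There are then no other bids, so $z=y$ and $\pi\cdot y=\sum_g\max\{y_g,0\}^2/\lambda\ge0$. Hence the payments sum to at least $0$. \qed

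\end{document}
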